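\documentclass[12pt]{article}

\usepackage{amssymb, amsmath}
\usepackage{cite}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\text{Tr}}
\def\td{\textrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{{\bf Uniqueness of extreme black holes in Einstein-Yang-Mills theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study smooth four-dimensional Einstein-Yang-Mills spacetimes containing an extreme horizon of spherical topology. Their near-horizon geometry is known to be abelian. We prove that the gauge field is abelian to all orders at the horizon, unless the horizon data satisfy an explicit resonance condition. In the non-resonant case it is exactly abelian if the solution is analytic or, for non-positive cosmological constant, static or axisymmetric. For $SU(2)$ with no cosmological constant, the resonant horizons are those with zero electric and even magnetic charge, and at most countably many others. For all remaining horizons we deduce the Majumdar-Papapetrou and extreme Kerr-Newman uniqueness theorems. We also show that uniqueness fails at a resonance for every gauge group of rank at least two.
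\end{abstract}

\section{Introduction}

Extreme black holes are more rigid than those of non-zero temperature, because the field equations close on their horizon. The horizon data define a solution in their own right, the near-horizon geometry, which can be classified with no knowledge of the exterior~\cite{KLrev}. In Einstein-Maxwell theory this classification supplies the boundary conditions for the uniqueness theorems for extreme black holes~\cite{CT, CN}.

Non-abelian gauge fields provide the best known counterexamples to black hole uniqueness, see the review~\cite{VG}. Extreme black holes seem to behave differently: for gauge group $SU(2)$, the static spherically symmetric ones are all embedded Reissner-Nordstr\"om solutions~\cite{GE, BP, SW}. Li and Lucietti~\cite{LL} asked whether non-uniqueness survives at extremality in general, and addressed the question at the level of the horizon. They classified the static and the axisymmetric near-horizon geometries, and found that the rotating ones are abelian embeddings of extreme Kerr-Newman horizons. Axisymmetry of a rotating extreme horizon has since been shown to be automatic, by Dunajski and Lucietti in vacuum~\cite{DL}, then in Einstein-Maxwell theory~\cite{CKL}, and by Colling for general matter including Yang-Mills fields~\cite{Colling}. The horizon problem is therefore settled.

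The question for black holes is not, since the near-horizon limit discards any non-abelian field which vanishes on the horizon. Indeed, extreme $SU(N)$ black holes with such hair have been found numerically for $N\geq 3$~\cite{GV, KKS}. In vacuum, the expansion transverse to an extreme horizon was studied to first order in~\cite{LLdef} and to all orders in~\cite{KatL}. Zhou~\cite{Zhou} has removed the analyticity assumption from results of the latter kind, for vacuum and Einstein-Maxwell horizons of de Sitter type. We know of no such result for non-abelian fields outside spherical symmetry. This leaves the question: when does an abelian extreme horizon force the {\it spacetime} to be abelian?

In this note we answer this with a condition on the horizon data, for any compact semisimple gauge group, any cosmological constant $\Lambda$, and horizons of spherical topology. To each root of the gauge algebra we associate a self-adjoint eigenvalue problem on the horizon, and we call the root {\it resonant} if this yields a positive integer scaling exponent. We prove that, to all orders at the horizon, the gauge field takes values in the subalgebra generated by a Cartan subalgebra and the resonant roots. No symmetry is assumed beyond the horizon Killing field. For analytic solutions the reduction is then exact. For $\Lambda\leq 0$ we prove that it is also exact for merely smooth solutions which are static or axisymmetric.

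We then determine the resonances for $\Lambda=0$. For $SU(2)$, with the Wu-Yang monopole as the unit of magnetic charge, a static horizon is resonant if and only if it has zero electric and even magnetic charge. The same is true of rotating horizons, with at most countably many exceptions. It follows that an asymptotically flat $SU(2)$ black hole with a non-resonant extreme horizon is a Majumdar-Papapetrou solution if it is static, and is extreme Kerr-Newman if it is analytic and its horizon is connected and rotating. Finally, we show that the resonance condition cannot be omitted in general. For every gauge group of rank at least two we construct asymptotically flat non-abelian black holes with an analytic extreme horizon.

Our results have two limitations. They do not decide uniqueness for the resonant $SU(2)$ horizons, which include that of uncharged extreme Kerr. They also need a smooth horizon, as assumed in~\cite{LL}, and so do not exclude hair with non-integer exponents of the kind discussed in~\cite{HKS}.

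\section{Gauge fields transverse to an extreme horizon}

Let the gauge group be compact with semisimple Lie algebra $\mathfrak g$, and write $\tr(XY)$ for a positive invariant inner product on $\mathfrak g$. The field equations are
\be
R_{\mu\nu}=2\,\tr\left(\mathcal F_{\mu}{}^{\delta}\mathcal F_{\nu\delta}-\tfrac14 g_{\mu\nu}\mathcal F_{\rho\sigma}\mathcal F^{\rho\sigma}\right)+\Lambda g_{\mu\nu}\;,\qquad \mathcal D*\mathcal F=0\;, \label{eym}
\ee
where $\mathcal D=\td+[\mathcal A,\cdot\,]$ and $\mathcal F=\td\mathcal A+\frac12[\mathcal A,\mathcal A]$. We consider a smooth solution on a connected spacetime with a degenerate Killing horizon, whose cross-section $H$ is a sphere. The horizon Killing field $K$ is assumed to lift to a symmetry of $\mathcal A$.

Introduce Gaussian null coordinates $(v,r,x^a)$, with $K=\partial_v$ and the horizon at $r=0$. We identify the gauge bundle near the horizon with the pull-back of its restriction to $H$, using the lift of $K$ and parallel transport along $\partial_r$. Then
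\be
\mathcal A=\mathcal A_v(r,x)\,\td v+\mathcal A_a(r,x)\,\td x^a\;,\qquad \mathcal A_v=\Phi+rE+O(r^2)\;.
\ee
Let $\gamma$, $\epsilon$ and $\star$ be the metric, area form and Hodge star on $H$, with $\eta\wedge\star\eta=|\eta|^2\epsilon$. Let $D$ be the gauge-covariant derivative on $H$ and $G\epsilon$ its curvature. It is shown in~\cite[Section 2]{LL} that $D\Phi=0$ and that $\Phi$ commutes with $E$ and $G$. It is also shown there that the near-horizon limit $(g_{NH},\mathcal A_{NH})$ of $(g,\mathcal A-\Phi\,\td v)$ solves (\ref{eym}).

We first collect what is known about this limit. By~\cite[Sections 3 and 4]{Colling} there is a positive function $\Gamma$ on $H$, unique up to scale, such that after the change $r\to\Gamma r$,
\be
g_{NH}=2\Gamma\,\td v\,\rho+\gamma_{ab}\theta^a\theta^b\;,\qquad \rho=\td r+\tfrac12A_0r^2\td v\;,\qquad\theta^a=\td x^a+r\xi^a\td v\;.
\ee
Here $A_0$ is a constant and $\xi$ is a Killing field of $\gamma$, possibly zero, which preserves $\Gamma$. Furthermore, the energy-momentum tensor of the limit vanishes when contracted twice with the null vector annihilated by $\rho$ and $\theta^a$. We use the rescaled $r$ from now on. Forms on $H$ are extended to spacetime by $\td x^a\to\theta^a$, vectors on $H$ are identified with 1-forms, and $\Omega\equiv\td r\wedge\td v$.

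The near-horizon field strength is $\Gamma E\,\Omega+G\epsilon+r\,(D(\Gamma E)+G\star\xi)\wedge\td v$. The condition on the energy-momentum tensor, followed by the Yang-Mills equation, therefore gives
\be
D(\Gamma E)=-G\star\xi\;,\qquad D(\Gamma G)=E\star\xi\;. \label{EG}
\ee
The 1-form $\Gamma^{-1}\star\xi$ is closed, so it equals $\td\vartheta$ for a function $\vartheta$. Hence $\Gamma(E+iG)=e^{i\vartheta}(C_1+iC_2)$ with $DC_1=DC_2=0$. Parallel sections commute with the curvature $G$, which forces $[C_1,C_2]=0$. As $H$ is simply connected, the Ambrose-Singer theorem shows that the connection on $H$ reduces to a maximal torus, whose Lie algebra $\mathfrak t$ contains $C_1$, $C_2$ and $\Phi$. We define the horizon charges $Q,P\in\mathfrak t$ by
\be
Q+iP=\frac1{4\pi}\int_H(E+iG)\,\epsilon\;.
\ee

Since $\Gamma^2\,\tr(E^2+G^2)$ is constant, the geometry is that of an Einstein-Maxwell horizon, and there are two cases~\cite{KL, LL, CKL, KamL}. In the static case $\xi=0$, $\Gamma$ is constant and $\gamma$ is round. In the rotating case $\xi=k\,\partial_\phi$, with $\phi$ of period $2\pi$, and
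\be
\gamma=\frac{\td x^2}{B(x)}+B(x)\td\phi^2\;,\qquad\epsilon=\td x\wedge\td\phi\;,\qquad\Gamma=\frac{k^2}{\beta}+\frac{\beta x^2}{4}\;, \label{rot}
\ee
for constants $k\neq0$ and $\beta>0$. In both cases $A_0<0$ if $\Lambda\leq0$.

The complexified adjoint bundle over $H$ is the sum of $\mathfrak t_{\mathbb C}$ and line bundles $L_\alpha$ labelled by the roots, with $X\in\mathfrak t$ acting on $L_\alpha$ as $i\alpha(X)$. For a given root we write $E_\alpha=\alpha(E)$, $G_\alpha=\alpha(G)$ and
\be
q=\alpha(Q)\;,\qquad p=\alpha(P)\;.
\ee
Up to sign, $2p$ is the degree of $L_\alpha$ and so is an integer. The Wu-Yang monopole has $p=\pm1$.

We now compute the linearised Yang-Mills operator of the near-horizon geometry on an $L_\alpha$-valued 1-form
\be
W=r^n w+r^{n+1}u\,\td v\;,
\ee
where $w$ is a 1-form and $u$ a section on $H$. Let $\pounds_X=i_XD+Di_X$ be the gauge-covariant Lie derivative, and define
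\be
\mathcal K=\pounds_\xi-i\Gamma E_\alpha\;,\qquad D\star w=(\dv w)\,\epsilon\;,\qquad Dw=(\curl w)\,\epsilon\;.
\ee
By (\ref{EG}), $\mathcal K$ commutes with $D$. The spacetime derivative of the extension of a form $\eta$ on $H$ is $\mathcal D\eta=D\eta-r\,\td v\wedge\mathcal K\eta+\Omega\wedge i_\xi\eta$. With volume form $\Gamma\Omega\wedge\epsilon$ we find
\begin{align}
\mathcal DW&=nr^{n-1}\rho\wedge w+r^{n+1}\td v\wedge Y+r^n\left(U\Omega+(\curl w)\epsilon\right),\\
*\mathcal DW&=nr^{n-1}\rho\wedge\star w-r^{n+1}\td v\wedge\star Y+r^n\left(\Gamma(\curl w)\Omega-\Gamma^{-1}U\epsilon\right),
\end{align}
where $Y=-\frac12nA_0w-\mathcal Kw-Du$ and $U=(n+1)u+\xi\cdot w$. Differentiating again, and using $\alpha(*\mathcal F)=\Gamma G_\alpha\Omega-E_\alpha\epsilon$, gives
\be
\mathcal D*\mathcal DW-iW\wedge\alpha(*\mathcal F)=-nr^{n-1}Z\,\rho\wedge\epsilon+r^n\,\Omega\wedge\star\left(\mathcal I(n)w+D(\Gamma Z)-Z\xi\right) \label{lin}
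\ee
up to a multiple of $\td v\wedge\epsilon$ which we will not need. Here $Z=\Gamma^{-1}U+\dv w$ and
\begin{align}
\mathcal I(n)w={}&n(n+1)A_0w+(2n+1)\mathcal Kw-D(\Gamma\dv w)-\star D(\Gamma\curl w)\nonumber\\
&-D(\xi\cdot w)+(\dv w)\,\xi+i\Gamma G_\alpha\star w\;.
\end{align}
We call $\alpha$ {\it resonant} if $\mathcal I(n)w=0$ has a smooth non-zero solution for some integer $n\geq1$. By complex conjugation $-\alpha$ is then resonant too. We call the horizon resonant if some root is.

The operator $\mathcal I(n)$ can be brought to a much simpler form. The mechanism is that of Teukolsky~\cite{Teuk}, since $\partial_r$ is a principal null direction of the background. Suppose $\star w=i\sigma w$ with $\sigma=\pm1$, so that $\curl w=-i\sigma\dv w$. From $D(\xi\cdot w)=\pounds_\xi w-(\curl w)\star\xi$ we obtain
\begin{align}
\mathcal I(n)w={}&n(n+1)A_0w+2n\mathcal Kw-\Gamma(iE_\alpha+\sigma G_\alpha)w\nonumber\\
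&-(1-i\sigma\star)\left[D(\Gamma\dv w)-(\dv w)\,\xi\right]. \label{hel}
\end{align}
As $\frac12(1-i\sigma\star)$ projects onto helicity $\sigma$, the two helicities decouple.

In the rotating case set $\zeta=\Gamma'+i\sigma k$ and $m=\partial_\phi$. Then $|\zeta|^2=\beta\Gamma$, $\zeta'=\beta/2$ and $\xi=k\star\td x$. The second line of (\ref{hel}) is therefore
\be
-\frac{\bar\zeta}{\beta\zeta}\,(1-i\sigma\star)D(\zeta^2\dv w)\;.
\ee
Put $\psi=\zeta w$. Cartan's formula gives $D(\td x\cdot\psi)-(\dv\psi)\td x=i\sigma\pounds_m\psi$, and hence
\be
D(\zeta^2\dv w)=D\left(\zeta\dv\psi-\tfrac12\beta\,\td x\cdot\psi\right)=\zeta D\dv\psi-\tfrac i2\sigma\beta\,\pounds_m\psi\;.
\ee
Since $i\sigma\bar\zeta=i\sigma\Gamma'+k$, we arrive at
\begin{align}
\zeta\,\mathcal I(n)\,\zeta^{-1}&=n(n+1)A_0+(2n+1)\mathcal K+\mathcal L\;, \label{ind}\\
\mathcal L\psi&\equiv-\Gamma(1-i\sigma\star)D\dv\psi+i\sigma\Gamma'\pounds_m\psi-\sigma\Gamma G_\alpha\psi\;. \label{L}
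\end{align}
In the static case the same formulae follow directly from (\ref{hel}), with $\zeta=1$ and $\Gamma'=0$.

The operator $\mathcal L$ has principal part $-\Gamma D^aD_a$. For the measure $\Gamma^{-1}\epsilon$ it is self-adjoint, while $\mathcal K$ is skew-adjoint and commutes with it. Suppose (\ref{ind}) annihilates $\psi$. Taking the real part of the inner product with $\mathcal K\psi$ leaves $(2n+1)\|\mathcal K\psi\|^2=0$. Thus $\alpha$ is resonant if and only if
\be
\mathcal K\psi=0\;,\qquad\mathcal L\psi=-A_0\,n(n+1)\,\psi \label{res}
\ee
has a non-zero solution for some helicity and some integer $n\geq1$.

\section{Reduction of the gauge group}

We now return to the full non-linear equations. Let $\mathfrak z$ be the centraliser of $\Phi$. Let $\mathfrak k\subset\mathfrak z$ be the subalgebra generated by $\mathfrak t$ and the root spaces of the resonant roots with $\alpha(\Phi)=0$. We will show that the gauge field reduces to $\mathfrak k$.

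Let $\mathfrak l$ be either $\mathfrak z$ or $\mathfrak k$, so that $\mathfrak l^\perp$ is a sum of root spaces and $[\mathfrak l,\mathfrak l^\perp]\subset\mathfrak l^\perp$. Decompose
\be
\mathcal A=\mathcal A^{\mathfrak l}+W\;,\qquad W=w_a(r,x)\,\theta^a+r\,u(r,x)\,\td v\;,
\ee
where $W$ takes values in $\mathfrak l^\perp$. Both $w$ and $u$ vanish at $r=0$, because the horizon data lie in $\mathfrak t$. Let $\nabla_i$ stand for the derivatives $(-r\partial_r,D_a)$. We write $\mathcal O_j[X]$ for any expression linear in $X$ and its $\nabla$-derivatives of order at most $j$, with coefficients smooth up to $r=0$. The coefficients may depend on the solution.

The exact metric has the form
\be
g=2\Gamma\,\td v\,\td r+r^2\tilde F\,\td v^2+\tilde\gamma_{ab}(\td x^a+r\tilde\xi^a\td v)(\td x^b+r\tilde\xi^b\td v)\;,
\ee
where $(\tilde F,\tilde\gamma,\tilde\xi)$ equal $(\Gamma A_0,\gamma,\xi)$ at $r=0$. In particular $g^{v\mu}=\Gamma^{-1}\delta^\mu_r$. The equation $\mathcal D_\mu\mathcal F^{\mu v}=0$ reads
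\be
\partial_r\left[\sqrt{\tilde\gamma}\,\Gamma^{-1}(\partial_r\mathcal A_v-r\tilde\xi^a\partial_r\mathcal A_a)\right]+\mathcal D_a\left(\sqrt{\tilde\gamma}\,\tilde\gamma^{ab}\partial_r\mathcal A_b\right)=0\;. \label{gauss}
\ee
Accordingly we define the exact counterpart of the quantity $Z$ in (\ref{lin}) by
\be
\sqrt\gamma\,Z=\sqrt{\tilde\gamma}\,\Gamma^{-1}(\partial_rW_v-r\tilde\xi^a\partial_rw_a)+\mathcal D^{\mathfrak l}_a\left(\sqrt{\tilde\gamma}\,\tilde\gamma^{ab}w_b\right).
\ee
It vanishes at $r=0$. The $\mathfrak l^\perp$ part of (\ref{gauss}) and the definition of $Z$ give, respectively,
\be
\partial_rZ=\mathcal O_1[w]\;,\qquad\partial_r(ru)=\mathcal O_0[Z]+\mathcal O_1[w]\;. \label{transport}
\ee

Next consider the $\mathfrak l^\perp$ part of $-\Gamma\,\mathcal D^\mu\mathcal F_{\mu a}$. The term $\Phi\,\td v$ in $\mathcal A$ adds $\td v\wedge[\Phi,w]$ to $\mathcal F$, and also enters through $g^{vr}[\Phi,\mathcal F_{ra}]$. Its total contribution is $-2[\Phi,\partial_rw]+\mathcal O_0[[\Phi,w]]$.

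Without this term, the metric and gauge field have components smooth up to $r=0$ in the scale-invariant coframe $(r\,\td v,\td r/r,\td x^a)$, and their values at $r=0$ are those of the near-horizon geometry. The terms independent of $W$ lie in $\mathfrak l$, and those non-linear in $W$ are $r\mathcal O_1[w,u]$. The rest of the expression is therefore $\mathcal O_2[w,u]$, and freezing its coefficients at $r=0$ gives the last bracket of (\ref{lin}) with $n$ replaced by $r\partial_r$. Its exact second-derivative terms are
\be
-\Gamma g^{\mu\nu}\partial_\mu\partial_\nu w_a+\Gamma g^{\mu\nu}\partial_a\partial_\mu W_\nu\;.
\ee
The first acts as a scalar operator on $w$, and the second is the principal part of $\Gamma\sqrt{\gamma/\tilde\gamma}\,\partial_aZ$. We conclude that
\be
\mathcal I(r\partial_r)w-2[\Phi,\partial_rw]-r\,b^{ij}\nabla_i\nabla_jw=\mathcal O_1[Z]+r\mathcal O_1[w,u]+\mathcal O_0[[\Phi,w]]\;, \label{main}
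\ee
where $b^{ij}$ is a real symmetric tensor, smooth up to $r=0$.

Now suppose that $w=r^nw_n+O(r^{n+1})$ for some $n\geq1$. By (\ref{transport}) we have $Z=O(r^{n+1})$ and $u=O(r^n)$. First take $\mathfrak l=\mathfrak z$. At order $r^{n-1}$, equation (\ref{main}) gives $[\Phi,w_n]=0$, so $w_n=0$. By induction the $\mathfrak z^\perp$ part of $\mathcal A$ vanishes to infinite order at $r=0$.

Next take $\mathfrak l=\mathfrak k$. We now know that $[\Phi,w]$ vanishes to infinite order, so at order $r^n$ we get $\mathcal I(n)w_n=0$. Every root in $\mathfrak k^\perp$ is either non-resonant or has $\alpha(\Phi)\neq0$, so again $w_n=0$. Hence {\it the $\mathfrak k^\perp$ part of $\mathcal A$ vanishes to infinite order on the horizon}.

It follows that $\mathcal F$ and all its covariant derivatives take values in $\mathfrak k$ on the horizon. Their values at a point span the infinitesimal holonomy algebra there. For an analytic connection this equals the holonomy algebra~\cite[Section II.10]{KN}, which is therefore contained in $\mathfrak k$.

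For smooth solutions we need a unique continuation argument. Assume that $A_0<0$, and scale $\Gamma$ so that $A_0=-1$. Assume also that either $\xi=0$ or the solution is axisymmetric. By the latter we mean that there is a periodic Killing field tangent to $H$, with a lift which preserves $\mathcal A$ and commutes with the lift of $K$.

In either case $\mathcal K$ acts on each root component of $w$ as an imaginary constant $i\kappa$. For $\xi=0$ this is clear. For $\xi\neq0$ the axial field preserves $\Gamma$ and so is $m$. The lift of $km$ commutes with $D$, so it differs from $\mathcal K$ by the adjoint action of a parallel section $X$. Both operators annihilate $\Phi$, $E$ and $G$, so $X$ commutes with these and we may choose $\mathfrak t$ to contain $X$. Since the lift annihilates $\mathcal A_a-\mathcal A_a|_{r=0}$, the claim follows.

Put $r=e^{-t}$, so that $\nabla=(\partial_t,D)$. For each root in $\mathfrak k^\perp$ and each helicity, set $\omega=\alpha(\Phi)$ and define $\chi$ by
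\be
\zeta\,w_{\alpha,\sigma}=\exp\left[(\tfrac12-i\kappa)t+i\omega e^t\right]\chi\;. \label{chi}
\ee
Each $\chi$ decays with all its derivatives faster than any exponential as $t\to\infty$. By (\ref{ind}), the left side of (\ref{main}) becomes, after removing the same factors,
\be
-\mathcal P\chi+O\left(e^{-t}(|\chi|+|\nabla\chi|)+|\omega|(|\nabla\chi|+e^t|\chi|)\right), \label{conj}
\ee
where
\be
\mathcal P=\partial_t^2-\mathcal L-\tfrac14+\kappa^2+\omega^2e^{2t}-\nabla_i^*\,e^{-t}b^{ij}\nabla_j\;.
\ee
Adjoints and $L^2$ norms are taken on $[t_0,\infty)\times H$ with measure $\Gamma^{-1}\td t\wedge\epsilon$. The operator $\mathcal P$ is symmetric, and it is uniformly elliptic for $t_0$ large.

We use a convex Carleman weight, as in the classical proof of strong unique continuation~\cite[Section 17.2]{Hor}. For large $\tau$ let $\Psi=\tau(t+e^{-t/2})$ and
\be
N_\tau(\chi)=\left\|e^{\Psi-t}\left(|\chi|+|\nabla\chi|+\tau^{-1}|\nabla^2\chi|\right)\right\|+|\omega|\left\|e^\Psi\left(|\nabla\chi|+e^t|\chi|\right)\right\|.
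\ee
Below, $C$ denotes constants independent of $\tau$. For rapidly decaying $f$ and fixed real $s$, integration by parts gives
\be
\|e^{\Psi+st}f\|\leq C\tau^{-1}\|e^{\Psi+st}\partial_tf\|\;,
\ee
as the boundary term at $t_0$ has a favourable sign. Applying this to (\ref{transport}) and its first derivatives yields
\begin{align}
&\left\|e^{\Psi-t/2}\left(|Z|+|\nabla Z|+e^{-t}|u|+e^{-t}|\nabla u|\right)\right\|\nonumber\\
&\qquad\qquad\leq C\tau^{-1}\left\|e^{\Psi-3t/2}\left(|w|+|\nabla w|+|\nabla^2w|\right)\right\|.
\end{align}
By (\ref{chi}) the right side is at most $C\sum N_\tau(\chi)$, where the sum runs over roots and helicities. The other terms on the right of (\ref{main}), and the error in (\ref{conj}), obey the same bound. Thus the Yang-Mills equations imply
\be
\sum\|e^\Psi\mathcal P\chi\|\leq C\sum N_\tau(\chi)\;. \label{upper}
\ee

We claim that, for $t_0$ and $\tau$ large, any rapidly decaying section $\chi$ which vanishes near $t=t_0$ satisfies
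\be
N_\tau(\chi)\leq C\tau^{-1/4}\|e^\Psi\mathcal P\chi\|\;. \label{carleman}
\ee
To prove this, put $f=e^\Psi\chi$ and split $e^\Psi\mathcal Pe^{-\Psi}$ into its symmetric and skew parts,
\be
\mathcal S=\mathcal P+(1+e^{-t}b^{tt})\Psi'^2\;,\qquad\mathcal T=-2V^j\nabla_j-\dv V\;,
\ee
where $V^j=\Psi'(\delta^j_t+e^{-t}b^{tj})$ and the divergence refers to the measure above. Then $\|e^\Psi\mathcal P\chi\|^2\geq\|\mathcal Sf\|^2+\langle[\mathcal S,\mathcal T]f,f\rangle$. When $b=0$ the operator $\mathcal L$ commutes with $\mathcal T$, and the commutator term equals
\be
\int4\Psi''|\partial_tf|^2+\left(4\Psi''\Psi'^2-\Psi''''+4\Psi'\omega^2e^{2t}\right)|f|^2\;\geq\;C^{-1}J\;,
\ee
where
\be
J\equiv\int\left(\tau^3e^{-t/2}+\tau\omega^2e^{2t}\right)|f|^2\;.
\ee
Since the principal symbols are scalar, the part of $[\mathcal S,\mathcal T]$ involving $b$ is of second order. After one integration by parts its contribution is bounded by
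\be
C\tau\int e^{-t}\left(|\nabla f|^2+(\tau^2+\omega^2e^{2t})|f|^2\right). \label{rem}
\ee
To control the gradient, pair $\mathcal Sf$ with $\eta f$, where $\eta=e^{-t/2}$ or $\eta=1$. Ellipticity gives
\be
\int\eta\,|\nabla f|^2\leq C\int\eta\,(\tau^2+\omega^2e^{2t})|f|^2+C\tau^{-2}\|\mathcal Sf\|^2\;. \label{grad}
\ee
With $\eta=e^{-t/2}$ this bounds (\ref{rem}) by $Ce^{-t_0/2}(J+\|\mathcal Sf\|^2)$, with $C$ independent of $t_0$. Fixing $t_0$ large, we obtain $J+\|\mathcal Sf\|^2\leq C\|e^\Psi\mathcal P\chi\|^2$.

The standard elliptic estimate, applied to $e^{-t}f$, reads
\be
\|e^{-t}\nabla^2f\|\leq C\left(\|\mathcal Sf\|+\tau^2\|e^{-t}f\|+\omega^2\|e^tf\|+\|e^{-t}\nabla f\|\right).
\ee
Together with (\ref{grad}), it shows that $\tau^{3-2j}\|e^{-t}\nabla^jf\|^2\leq C\|e^\Psi\mathcal P\chi\|^2$ for $j=0,1,2$. This controls the first term of $N_\tau$. If $\omega\neq0$, we use the inequality $\tau^3e^{-t/2}+\tau e^{2t}\geq\tau^{5/2}$ and (\ref{grad}) with $\eta=1$ to get
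\be
\tau^{1/2}\int\left(|\nabla f|^2+(\tau^2+e^{2t})|f|^2\right)\leq C\|e^\Psi\mathcal P\chi\|^2\;.
\ee
This controls the second term, and (\ref{carleman}) is proved.

Now let $\hat\chi$ be our field $\chi$ multiplied by a cut-off which vanishes near $t_0$ and equals one for $t\geq t_0+1$. Combining (\ref{upper}) and (\ref{carleman}),
\be
\sum N_\tau(\hat\chi)\leq C\tau^{-1/4}\left(\sum N_\tau(\hat\chi)+e^{\Psi(t_0+1)}\right).
\ee
Hence $e^{-\Psi(t_0+1)}N_\tau(\hat\chi)$ stays bounded as $\tau\to\infty$, which forces $\chi=0$ for $t>t_0+1$. By (\ref{transport}), $Z$ and $u$ vanish there as well. The region $r<0$ is treated in the same way after $(v,r)\to(-v,-r)$. Thus $W=0$ in a neighbourhood of the horizon.

The reduction extends through any region in which, at each point, some symmetry of the solution is timelike. Near such a point, in stationary harmonic coordinates and Lorenz gauge, (\ref{eym}) is an analytic elliptic system. The solution is therefore locally analytic, exactly as in~\cite{MzH, Tod}. The infinitesimal holonomy algebra then has constant dimension on a connected region of this kind, and so equals the holonomy algebra of the region~\cite[Section II.10]{KN}.

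To sum up, we have proved the following. {\it For any smooth solution of (\ref{eym}) with a degenerate Killing horizon of spherical topology, the gauge field takes values in $\mathfrak k$ to all orders at the horizon. If the solution is analytic, its holonomy algebra lies in $\mathfrak k$. If it is only smooth, but $A_0<0$ and either $\xi=0$ or the solution is axisymmetric, then the holonomy algebra lies in $\mathfrak k$ near the horizon, and on any adjoining connected region with a timelike symmetry at each point.} For a non-resonant horizon $\mathfrak k=\mathfrak t$, so in these cases we locally have a solution of Einstein-Maxwell theory with $\text{rank}(\mathfrak g)$ Maxwell fields.

\section{Static black holes}

It remains to solve (\ref{res}). We first reduce $\mathcal L$ to an ordinary differential operator, in a form which will also serve in the rotating case. Write $\gamma$ as in (\ref{rot}). Consider a mode which is independent of $\phi$ in a gauge, possibly singular at the poles, where $D=\td+is(x)\td\phi$ with $s'=G_\alpha$. Helicity $\sigma$ is spanned by the closed and co-closed form $e_\sigma=\td x/B-i\sigma\td\phi$, and for any function $f(x)$,
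\be
\dv(fe_\sigma)=f'+\frac{\sigma sf}{B}\;,\qquad(1-i\sigma\star)Df=(Bf'-\sigma sf)\,e_\sigma\;.
\ee
Also $\pounds_m$ acts as $is$. Hence on $\psi=fe_\sigma$ the operator (\ref{L}) is
\be
\mathcal Lf=-\Gamma Bf''+\left[\frac{\Gamma s^2+\sigma s(\Gamma B)'}{B}-2\sigma(\Gamma s)'\right]f\;.
\ee
In the cases below $x=\ell y$ and $\Gamma B=\ell^2(1-y^2)$ for a constant $\ell$. Setting $\Gamma s=\ell\,\nu(y)$ and $f=\sqrt{1-y^2}\,S$, we get
\be
\mathcal LS=-\left((1-y^2)S_y\right)_y+\left[\frac{(\nu-\sigma y)^2}{1-y^2}+1-2\sigma\nu_y\right]S\;. \label{ode}
\ee
Since $|\psi|^2=2\Gamma|S|^2/\ell^2$, and isolated singularities of bounded solutions are removable, the smooth eigenfunctions are those with $S$ bounded on $(-1,1)$.

For a static horizon of radius $r_0$ take $\Gamma=\ell=r_0^2$. The horizon Einstein equations~\cite{LL} give $A_0=2\Lambda r_0^2-1$, and $\mathcal K=-iq$. The Fourier modes correspond to $\nu=\mu+py$ with $\mu\in p+\mathbb Z$. Equation (\ref{ode}) is then that of the spherical harmonics of spin weight $p-\sigma$, and its eigenvalues are
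\be
\lambda_j=j(j+1)-p^2\;,\qquad j-\max(|\mu|,|p-\sigma|)=0,1,2,\dots \label{spec}
\ee
Thus, for any $\Lambda$, a root is resonant if and only if $q=0$ and
\be
j(j+1)-p^2=(1-2\Lambda r_0^2)\,n(n+1)
\ee
for some such $j$ and some integer $n\geq1$.

For $\Lambda=0$ this is the Pythagorean equation
\be
(2j+1)^2=(2n+1)^2+(2p)^2\;. \label{pyth}
\ee
If $2p$ is odd, the right side is $2$ mod $4$ and cannot be a square. If $p$ is an integer then so is $j$, and $p^2=j(j+1)-n(n+1)$ is even. Conversely, for even $p\neq0$ we may take $j=p^2/2$ and $n=j-1$, and for $p=0$ we may take $j=n$. Therefore {\it for $\Lambda=0$ a root of a static horizon is resonant if and only if $q=0$ and $p$ is an even integer}. Equivalently, $\mathfrak k$ is the common centraliser of $\Phi$, $Q$ and $\exp(\pi P)$.

We can now treat black holes with $\Lambda=0$ and $\mathfrak g=\mathfrak{su}(2)$. We make the global assumptions of the electrovacuum theory~\cite{CCH}: the spacetime is stationary, asymptotically flat and $I^+$-regular, and the gauge field obeys the same fall-off. The domain of outer communication is then simply connected. If its holonomy algebra lies in $\mathfrak t$, then $\mathcal F$ is a Maxwell field times a parallel unit section, and we have an electrovacuum black hole. For static electrovacuum black holes the domain of outer communication is that of a Reissner-Nordstr\"om or a Majumdar-Papapetrou solution~\cite{CT, CCH}.

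A static spacetime has a static near-horizon geometry, so $\xi=0$ and the smooth result of Section 3 applies. We deduce the following. {\it Consider a smooth static $SU(2)$ black hole whose static Killing field is timelike in the domain of outer communication. Suppose one component of the horizon is degenerate, and has either non-zero electric charge or a magnetic charge which is not an even integer. Then the exterior is an abelian embedded Majumdar-Papapetrou solution, and is extreme Reissner-Nordstr\"om if the horizon is connected.} For smooth horizons, the case $|p|=1$ extends the results of~\cite{GE, BP, SW} by removing spherical symmetry.

\section{Rotating black holes}

For $\Lambda=0$ a rotating horizon is that of extreme Kerr-Newman. With $A_0=-1$ its data are
\begin{gather}
\Gamma=M^2+a^2y^2\;,\qquad\Gamma B=\ell^2(1-y^2)\;,\qquad\ell=M^2+a^2\;,\qquad k=\frac{2Ma}{\ell}\;,\nonumber\\
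E+iG=\frac{Q+iP}{(M+iay)^2}\;,\qquad M^2=a^2+\tr(Q^2+P^2)\;, \label{KN}
\end{gather}
where $M,a>0$ and $x=\ell y$.

By (\ref{EG}) the function $s=\Gamma E_\alpha/k$ satisfies $s'=G_\alpha$. Near a pole $x_1$ the gauge $D=\td+i(s-s(x_1))\td\phi$ is smooth, and in this gauge $\mathcal K=k(\partial_\phi-is(x_1))$. Hence $\mathcal K$ has a kernel exactly when $s$ is an integer at the poles. The kernel then consists of the modes which are independent of $\phi$ in the gauge $D=\td+is\,\td\phi$. From (\ref{KN}),
\be
\nu=\mu+py+c\,(1-y^2)\;,\qquad\mu=\frac{q(M^2-a^2)}{2Ma}\;,\qquad c=\frac{qa}{2M}\;,
\ee
and $s=\mu\pm p$ at the poles. Thus a root is resonant if and only if $\mu\in p+\mathbb Z$ and (\ref{ode}) has an eigenvalue $n(n+1)$ with $n\geq1$.

If $q=0$ then $\mu=c=0$. We need $p\in\mathbb Z$, and we are back to (\ref{spec}) and (\ref{pyth}). So, for every value of the rotation, the root is resonant exactly when $p$ is even.

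If $q\neq0$ then $\mu\neq0$. Fix $\sigma$, $p$ and $\mu\in p+\mathbb Z$, and regard $c$ as a parameter. It enters (\ref{ode}) through the bounded potential
\be
2c\mu+2c\,(p+\sigma)y+c^2(1-y^2)\;.
\ee
The eigenvalues $\lambda_j(c)$ are simple, and hence real analytic on $\mathbb R$~\cite[Chapter VII]{Kato}. At $c=0$ they are given by (\ref{spec}). The corresponding spin-weighted harmonics have the mean value $\langle y\rangle=-\mu(p-\sigma)/(j(j+1))$, by the three-term recurrence for Jacobi polynomials. First order perturbation theory then gives
\be
\lambda_j'(0)=2\mu\left(1-\frac{p^2-1}{j(j+1)}\right)=\frac{2\mu\,(\lambda_j(0)+1)}{j(j+1)}\;.
\ee
In particular $\lambda_j(c)$ cannot be identically equal to $n(n+1)$. It therefore takes this value only at isolated $c$, and only countably many triples $(p,\mu,c)$ are resonant.

For $\mathfrak{su}(2)$ such a triple determines the horizon. The ratio $c/\mu=a^2/(M^2-a^2)$ fixes $a/M$, then $q=2cM/a$, and finally the mass formula in (\ref{KN}) fixes $M$. Hence {\it the resonant rotating $SU(2)$ horizons are those with $q=0$ and $p$ even, together with at most countably many with $q\neq0$}.

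Chru\'sciel and Nguyen~\cite[Theorem 1.1]{CN} proved that a stationary, $I^+$-regular, analytic electrovacuum spacetime with a connected, rotating, degenerate event horizon has a Kerr-Newman domain of outer communication. Combining this with Section 3, under the global assumptions of Section 4, gives our second uniqueness result. {\it An analytic $SU(2)$ black hole, whose event horizon is a connected, rotating, degenerate and non-resonant Killing horizon, has the exterior of an abelian embedded extreme Kerr-Newman black hole.} A simple sufficient condition for non-resonance is
\be
\frac{q(M^2-a^2)}{2Ma}-p\notin\mathbb Z\;.
\ee
For axisymmetric black holes the reduction to Einstein-Maxwell theory needs only smoothness, provided the symmetry orbits contain a timelike direction at every exterior point.

\section{Extreme black holes with non-abelian hair}

We finish by showing that a resonant root can carry hair. Suppose $\mathfrak g$ has rank at least two, and choose a root $\alpha$ and a non-zero $Q\in\mathfrak t$ with $\alpha(Q)=0$. Let $T_i$, with $[T_i,T_j]=\epsilon_{ijk}T_k$, span the $\mathfrak{su}(2)$ subalgebra of $\alpha$. These generators commute with $Q$ and are orthogonal to it. We use the standard spherically symmetric ansatz
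\begin{align}
g&=-\Sigma^2N\td v^2+2\Sigma\,\td v\,\td R+R^2(\td\theta^2+\sin^2\theta\,\td\phi^2)\;,\\
\mathcal A&=VQ\,\td v+f\,(T_1\td\theta+T_2\sin\theta\,\td\phi)+T_3\cos\theta\,\td\phi\;,
\end{align}
where all functions depend only on $R$ and $\td V/\td R=\Sigma/R^2$. Its magnetic analogue is the system integrated numerically in~\cite{GV}.

Put $r_0^2=\tr\,Q^2$, $z=r_0/R$ and $\delta=\tr(T_3^2)/r_0^2$. With primes denoting $\td/\td z$, the field equations reduce to $(\log\Sigma)'=-2\delta z^3f'^2$ and
\begin{align}
N-zN'&=1-z^2-\delta z^2\left[2z^2Nf'^2+(1-f^2)^2\right], \label{h1}\\
(z^2Nf')'&=f(f^2-1)+2\delta z^5Nf'^3\;. \label{h2}
\end{align}
At $\delta=0$ they are solved by
\be
N=(1-z)^2\;,\qquad f=1-2z\;, \label{BK}
\ee
which is a test field on extreme Reissner-Nordstr\"om found by Bizo\'n and Kahl~\cite{BK}. We will continue this solution to $\delta>0$.

At the end points we use the theorem of Briot and Bouquet, in the manner of~\cite{BFM}. It concerns an analytic system $y\,\td X/\td y=\mathcal V(y,X)$ with $\mathcal V(0,X_0)=0$. If $\partial_X\mathcal V(0,X_0)$ has no positive integer eigenvalue, there is a unique analytic solution with $X(0)=X_0$, and it depends analytically on parameters.

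Near the horizon set $y=1-z$, $f=-1+yX_1$, $N=y^2X_3$ and $X_2=z^2X_3\,\td f/\td y$. Then (\ref{h1}) and (\ref{h2}) become
\be
y\frac{\td X}{\td y}=\left(X_2/X_3-X_1,\;2X_1-2X_2,\;2-2X_3\right)+O(y)\;.
\ee
At $X_0=(b_1,b_1,1)$ the eigenvalues are $0,-2,-3$. Near infinity set instead $f=1+zX_1$, $X_2=Nf'$ and $N=1+zX_3$, so that
\be
zX'=\left(X_2-X_1,\;2X_1-2X_2,\;0\right)+O(z)\;.
\ee
At $X_0=(b_2,b_2,b_3)$ the eigenvalues are $0,0,-3$. We thus have analytic solutions at both ends, which reduce to (\ref{BK}) when $\delta=0$ and $(b_1,b_2,b_3)=(2,-2,-2)$. For nearby parameters both extend to $z=\frac12$, with $N>0$ for $z<1$. Matching $(N,f,f')$ there gives three equations for the three $b_i$.

Consider an element of the kernel of the Jacobian of these equations at (\ref{BK}). For $\delta=0$ the solution from the horizon has $N=(1-z)^2$, and the one from infinity has $N=(1-z)^2+(b_3+2)z$. The variation of $b_3$ therefore vanishes. The variation of $f$ is then a solution of the linearisation of (\ref{h2}) which is analytic on $[0,1]$ and vanishes at both ends. Writing it as $(1-s^2)h(s)$, with $s=1-2z$, we find
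\be
(1-s^2)h_{ss}-8s\,h_s+2h=0\;.
\ee
This is Gegenbauer's equation. It has a non-zero solution regular at both $s=\pm1$ only if the last coefficient is $j(j+7)$ for an integer $j\geq0$. Hence $h=0$, and the Jacobian is invertible.

The implicit function theorem now gives a solution for all small $\delta>0$, analytic on $0\leq z\leq1$. The function $N$ has a double zero at $z=1$ and is positive elsewhere, and $\Sigma$ is positive and analytic, normalised by $\Sigma(0)=1$. The function $f$ runs from $-1$ on the horizon to $1$ at infinity, so the magnetic charge vanishes at both. Wherever $f'\neq0$ the components $\mathcal F_{R\theta}$ and $\mathcal F_{R\phi}$ do not commute.

We have therefore shown that {\it if $\mathfrak g$ has rank at least two, then for every sufficiently large $Q$ annihilated by a root there is a static, asymptotically flat, non-abelian black hole with an analytic extreme horizon. It has the same near-horizon geometry and the same charges as the abelian extreme Reissner-Nordstr\"om black hole of electric charge $Q$.} Its hair lies along a root with $q=p=0$, as permitted by the resonance condition of Section 4.

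\begin{thebibliography}{99}

\bibitem{KLrev} H.~K.~Kunduri and J.~Lucietti, ``Classification of near-horizon geometries of extremal black holes,'' Living Rev.\ Rel.\ {\bf 16} (2013) 8.

\bibitem{CT} P.~T.~Chru\'sciel and P.~Tod, ``The classification of static electro-vacuum space-times containing an asymptotically flat spacelike hypersurface with compact interior,'' Commun.\ Math.\ Phys.\ {\bf 271} (2007) 577.

\bibitem{CN} P.~T.~Chru\'sciel and L.~Nguyen, ``A uniqueness theorem for degenerate Kerr-Newman black holes,'' Ann.\ Henri Poincar\'e {\bf 11} (2010) 585, arXiv:1002.1737.

\bibitem{VG} M.~S.~Volkov and D.~V.~Gal'tsov, ``Gravitating non-abelian solitons and black holes with Yang-Mills fields,'' Phys.\ Rept.\ {\bf 319} (1999) 1.

\bibitem{GE} D.~V.~Gal'tsov and A.~A.~Ershov, ``Non-abelian baldness of colored black holes,'' Phys.\ Lett.\ A {\bf 138} (1989) 160.

\bibitem{BP} P.~Bizo\'n and O.~T.~Popp, ``No-hair theorem for spherical monopoles and dyons in $SU(2)$ Einstein-Yang-Mills theory,'' Class.\ Quant.\ Grav.\ {\bf 9} (1992) 193.

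\bibitem{SW} J.~A.~Smoller and A.~G.~Wasserman, ``Uniqueness of zero surface gravity $SU(2)$ Einstein-Yang/Mills black holes,'' J.\ Math.\ Phys.\ {\bf 37} (1996) 1461.

\bibitem{LL} C.~Li and J.~Lucietti, ``Uniqueness of extreme horizons in Einstein-Yang-Mills theory,'' Class.\ Quant.\ Grav.\ {\bf 30} (2013) 095017, arXiv:1302.4616.

\bibitem{DL} M.~Dunajski and J.~Lucietti, ``Intrinsic rigidity of extremal horizons,'' arXiv:2306.17512.

\bibitem{CKL} A.~Colling, D.~Katona and J.~Lucietti, ``Rigidity of the extremal Kerr-Newman horizon,'' Lett.\ Math.\ Phys.\ {\bf 115} (2025) 19, arXiv:2406.07128.

\bibitem{Colling} A.~Colling, ``Symmetries of extremal horizons,'' arXiv:2512.10200.

\bibitem{GV} D.~V.~Gal'tsov and M.~S.~Volkov, ``Charged non-abelian $SU(3)$ Einstein-Yang-Mills black holes,'' Phys.\ Lett.\ B {\bf 274} (1992) 173.

\bibitem{KKS} B.~Kleihaus, J.~Kunz and A.~Sood, ``Charged $SU(N)$ Einstein-Yang-Mills black holes,'' arXiv:hep-th/9705179.

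\bibitem{LLdef} C.~Li and J.~Lucietti, ``Transverse deformations of extreme horizons,'' arXiv:1509.03469.

\bibitem{KatL} D.~Katona and J.~Lucietti, ``Uniqueness of the extremal Schwarzschild de Sitter spacetime,'' Lett.\ Math.\ Phys.\ {\bf 114} (2024) 18.

\bibitem{Zhou} Y.~Zhou, ``Smooth rigidity near extremal horizons,'' arXiv:2611.11495v1; revised as ``Finite determination of Einstein metrics near degenerate Killing horizons.''

\bibitem{HKS} G.~T.~Horowitz, M.~Kolanowski and J.~E.~Santos, ``Almost all extremal black holes in AdS are singular,'' JHEP {\bf 01} (2023) 162.

\bibitem{KL} H.~K.~Kunduri and J.~Lucietti, ``Uniqueness of near-horizon geometries of rotating extremal AdS$_4$ black holes,'' arXiv:0812.1576.

\bibitem{KamL} W.~Kami\'nski and J.~Lewandowski, ``Extreme horizon equation,'' arXiv:2406.20068.

\bibitem{Teuk} S.~A.~Teukolsky, ``Perturbations of a rotating black hole. I,'' Astrophys.\ J.\ {\bf 185} (1973) 635.

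\bibitem{KN} S.~Kobayashi and K.~Nomizu, {\it Foundations of Differential Geometry}, Vol.~I, Interscience (1963).

\bibitem{Hor} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators III}, Springer (1985).

\bibitem{MzH} H.~M\"uller zum Hagen, ``On the analyticity of stationary vacuum solutions of Einstein's equation,'' Proc.\ Camb.\ Phil.\ Soc.\ {\bf 68} (1970) 199.

\bibitem{Tod} P.~Tod, ``Analyticity of strictly static and strictly stationary, inheriting and non-inheriting Einstein-Maxwell solutions,'' Gen.\ Rel.\ Grav.\ {\bf 39} (2007) 1031.

\bibitem{CCH} P.~T.~Chru\'sciel, J.~L.~Costa and M.~Heusler, ``Stationary black holes: uniqueness and beyond,'' Living Rev.\ Rel.\ {\bf 15} (2012) 7, arXiv:1205.6112.

\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators}, Springer (1966).

\bibitem{BK} P.~Bizo\'n and M.~Kahl, ``A Yang-Mills field on the extremal Reissner-Nordstr\"om black hole,'' arXiv:1603.04795.

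\bibitem{BFM} P.~Breitenlohner, P.~Forg\'acs and D.~Maison, ``Static spherically symmetric solutions of the Einstein-Yang-Mills equations,'' Commun.\ Math.\ Phys.\ {\bf 163} (1994) 141.

\end{thebibliography}

\end{document}
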